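# A Note on the Photon Amplitudes of Noncommutative String Theory and their Low Energy Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the disk amplitude of $n\ge4$ photons on a D-brane in a constant $B$-field as a double series in $\alpha'$ and the noncommutativity parameter $\theta$. For every real $\theta\neq0$ we prove that the term of order $\alpha'^a\theta^b$ is present if and only if $b\equiv n \pmod 2$, $a\ne1$, $a+b\ge n-2$ and $a+b\neq n-1$. The terms of lowest total degree interpolate between noncommutative gauge theory and Born-Infeld theory. We sum them into one determinant on the solutions of the scattering equations. In four dimensions this determinant factorizes into the resultants of Einstein gravity and an explicit Sylvester determinant. We obtain a sharp helicity selection rule and a closed formula for all maximally helicity violating (MHV) amplitudes, which turn out to be Hodges' graviton determinant times a polynomial.

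## 1 Introduction

A constant $B$-field makes the coordinates of a D-brane noncommutative [2, 3]. Open strings then see a metric $G$ and a bivector $\theta$, which are the symmetric and antisymmetric parts of one tensor,

$$E=2\pi\alpha'\,(g+2\pi\alpha'B)^{-1}=2\pi\alpha'\,G^{-1}+\theta . \tag{1.1}$$

Seiberg and Witten showed that the limit $\alpha'\to0$ at fixed $G$ and $\theta$ is noncommutative gauge theory [3]. Pal [1] verified this for the three- and four-point amplitudes. He also observed that the phases combine into a sine for an odd number of photons and into a cosine for an even number.

Much has been learnt since. Recursion and amplitude relations have been extended to the noncommutative theory [4], and so has the double copy [5]. Low-point amplitudes and certain derivative corrections have been computed in a constant background [6]. At $\theta=0$ the ordered disk amplitudes are known for all $n$ [7]. Carrasco, Mafra and Schlotterer [8], building on [9], wrote their abelian sum with a product of $n-2$ sines. Its leading term is the Born-Infeld amplitude, for which Cachazo, He and Yuan (CHY) gave a formula in the vacuum [10].

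On a single brane the sum over orderings cancels many terms, so these results do not tell us which corrections to the gauge theory survive. Nor do they give a closed form for the first surviving term when $\theta\neq0$. This note answers both questions for every $n$.

Let $M_n$ be the $n$-photon disk amplitude of the superstring on one D$p$-brane, $3\le p\le 9$. Let $M_n^{(a,b)}$ be its part of degree $a$ in $\alpha'$ and $b$ in $\theta$, at fixed $G$. Our results are the following.

**(A)** Fix any real $\theta\ne0$ and any $n\ge4$. Then $M_n^{(a,b)}$ is a non-zero function of the on-shell momenta and polarizations if and only if

$$b\equiv n \ (\mathrm{mod}\ 2),\qquad a\neq1,\qquad a+b\ge n-2,\qquad a+b\ne n-1 . \tag{1.2}$$

**(B)** In any dimension, the leading term $M_n^{\rm lead}=\sum_{a+b=n-2}M_n^{(a,b)}$ is given by the determinant formula (2.9).

**(C)** In four dimensions the determinant factorizes as in (3.4). Take $n_+\geq 2$ photons of positive helicity and $n_-\geq2$ of negative helicity. For real $\theta\neq0$, the term of degree $b$ in $\theta$ occurs in $M_n^{\rm lead}$ if and only if

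$$|n_+-n_-|\le b\le n-2,\qquad b\equiv n\ (\mathrm{mod}\ 2). \tag{1.3}$$

For $n_-=2$ the leading term has the closed form (3.7).

The leading term covers three regimes.

| Regime | Theory describing $M_n^{\rm lead}$ | Terms present |
|---|---|---|
| $\theta=0$ | Born-Infeld in the vacuum | $\alpha'^{\,n-2}$, for even $n$ only |
| $\alpha'\sim\theta$ | Born-Infeld in a constant field | every $\alpha'^{\,2k}\theta^{\,n-2-2k}$ |
| $\alpha'\ll\theta$ | Noncommutative gauge theory at lowest order in $\theta$ | $\theta^{\,n-2}$ |

At $\theta=0$, (B) reduces to the formula of [10], and (1.3) reduces to the helicity conservation law of Rosly and Selivanov [11]. A link between noncommutative photons and gravity has long been discussed for actions and self-dual solutions [5, 12]. Result (C) gives such a link for tree amplitudes of all helicities. To our knowledge (A)–(C) are new for $\theta\neq0$.

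In section 2 we derive the necessity of (1.2) and prove (B). In section 3 we prove (C) and show that every term allowed by (1.2) occurs. Section 4 contains our conclusions.

## 2 Tree level amplitudes

All momenta are incoming and null, and the metric $G$ is mostly plus. We write $p\theta k=p_\mu\theta^{\mu\nu}k_\nu$, and similarly for other tensors. We drop the momentum delta function and the factor $g_{YM}^{n-2}$. Amplitudes are regarded as functions of generic complex momenta.

### 2.1 $n$-point amplitude of photons in noncommutative superstring theory

The $B$-field multiplies each ordering of the vertex operators by a phase [3]:

$$M_n=\sum_{\sigma\in S_{n-1}}\exp\Big(-\frac i2\sum_{i<j<n}p_{\sigma_i}\theta p_{\sigma_j}\Big)\,A(\sigma,n). \tag{2.1}$$

Here $A$ is the ordered gluon amplitude at $B=0$, computed with the metric $G$. We use three published properties of $A$.

(i) It is cyclic, it acquires a factor $(-1)^n$ under reflection, and it factorizes on its massless poles.

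(ii) For small $\alpha'$ it has a convergent expansion

$$A=A_{YM}+\sum_{w\ge2}\alpha'^{\,w}A_w , \tag{2.2}$$

where $A_{YM}$ is the Yang-Mills tree amplitude and the $A_w$ are rational [7]. There is no term linear in $\alpha'$. At three points $A=A_{YM}$.

(iii) It obeys the monodromy relations [13]. For an ordering $\rho$ of $\{2,\dots,n-1\}$, let $k_j$ be the sum of the momenta preceding $j$ in $(1,\rho)$. Split $\{2,\dots,n-1\}$ into ordered sets $\beta$ and $\gamma$, and let $\beta^T$ be the reverse of $\beta$. Then

$$A(\beta^T,1,\gamma,n)=(-1)^{|\beta|}\sum_{\rho}\exp\Big(2\pi i\alpha'\sum_{j\in\beta}k_j\cdot p_j\Big)A(1,\rho,n), \tag{2.3}$$

where $\rho$ runs over the shuffles of $\beta$ and $\gamma$. The real and imaginary parts of this are equations (10) and (12) of Bjerrum-Bohr, Damgaard and Vanhove [13].

Reflection reverses the phase in (2.1). Hence the exponential may be replaced by a cosine for even $n$, and by $-i$ times a sine for odd $n$. This is the rule of [1] for all $n$, and it gives $b\equiv n \pmod 2$. Equations (2.1) and (2.2) also give $a\ne1$.

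To find the other two conditions we insert (2.3) in (2.1). Every ordering in (2.1) has the form $(\beta^T,1,\gamma,n)$. In this word a label $j\in\gamma$ stands to the right of all the labels that precede it in $(1,\rho)$, while a label $j\in\beta$ stands to their left. The phase in (2.1) is therefore

$$\prod_{j\in\gamma}e^{-\frac i2k_j\theta p_j}\prod_{j\in\beta}e^{\frac i2k_j\theta p_j}$$

for every shuffle $\rho$. At fixed $\rho$ each label is placed in $\beta$ or in $\gamma$ independently, so the coefficient of $A(1,\rho,n)$ is

$$\prod_{j=2}^{n-1}\Big(e^{-\frac i2k_j\theta p_j}-e^{\frac i2k_j\theta p_j+2\pi i\alpha'k_j\cdot p_j}\Big)=\prod_{j=2}^{n-1}(-2i)\,e^{i\pi\alpha'k_j\cdot p_j}\sin\frac{k_jEp_j}{2}.$$

The remaining phases cancel, since $\sum_jk_j\cdot p_j=\tfrac12p_n^2=0$. Thus

$$M_n=(-2i)^{n-2}\sum_{\rho\in S_{n-2}}A(1,\rho,n)\prod_{j=2}^{n-1}\sin\frac{k_jEp_j}{2}. \tag{2.4}$$

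This is the weighted commutator formula of [8, 9], with plane waves under the star product in place of Chan-Paton matrices. We claim no novelty for this step.

The product of sines has total degrees $n-2,\ n,\ n+2,\dots$ in $(\alpha',\theta)$, and $A$ has degrees $0,2,3,\dots$. Hence $a+b\ge n-2$ and $a+b\ne n-1$. This proves that (1.2) is necessary, and it shows that

$$M_n^{\rm lead}=(-i)^{n-2}\sum_{\rho}A_{YM}(1,\rho,n)\prod_{j=2}^{n-1}k_jEp_j . \tag{2.5}$$

### 2.2 The leading term as a determinant

Put $z_{ij}=z_i-z_j$ and ${\rm PT}(1,\dots,n)=(z_{12}z_{23}\cdots z_{n1})^{-1}$. The CHY representation of Yang-Mills theory [14] is

$$A_{YM}(\sigma)=\sum_z\omega(z)\,{\rm PT}(\sigma). \tag{2.6}$$

The sum runs over the solutions, modulo $SL(2,\mathbb C)$, of the scattering equations $\sum_{i\ne j}p_i\cdot p_j/z_{ij}=0$. We choose all $z_i$ finite. The weight $\omega$ is the reduced Pfaffian of the polarization matrix divided by the Jacobian. It does not depend on $\sigma$, $\alpha'$ or $\theta$.

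We shall do the sum over $\rho$ on each solution by counting trees, a method used for gravity and Einstein-Yang-Mills amplitudes in [15]. With $E_{ij}=p_iEp_j$, define

$$L_{ij}=\frac{E_{ij}}{z_{ij}}\quad(i\ne j),\qquad L_{jj}=-\sum_{i\ne j}L_{ij},\qquad {\det}'L=\frac{\det(L_{ij})_{2\le i,j\le n-1}}{z_{1n}^2}. \tag{2.7}$$

Expanding $\prod_jk_jEp_j$ amounts to choosing, for each $j$, a parent $i$ that precedes it. The choices form a tree $T$ on $\{1,\dots,n-1\}$, directed away from the root $1$. A given tree occurs for all the orderings in which each parent precedes its children.

Let $j$ be a leaf of $T$ with parent $i$. Inserting $j$ between neighbours $u$ and $v$ multiplies PT by $1/z_{uj}-1/z_{vj}$. The sum over all positions between $i$ and $n$ telescopes to

$$\frac1{z_{ij}}-\frac1{z_{nj}}=\frac{z_{in}}{z_{ij}z_{jn}} .$$

Removing the leaves one at a time, we obtain

$$\sum_\rho{\rm PT}(1,\rho,n)\prod_jk_jEp_j=-\frac1{z_{1n}^2}\sum_T\prod_{i\to j}w_{ij},\qquad w_{ij}=\frac{E_{ij}\,z_{in}}{z_{ij}z_{jn}} . \tag{2.8}$$

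By the directed matrix-tree theorem [16], the sum over $T$ is the determinant of the matrix with off-diagonal entries $-w_{ij}$ and diagonal entries $\sum_{i\neq j} w_{ij}$, with rows and columns labelled by $2,\dots,n-1$. Momentum conservation gives $\sum_{i\ne j}E_{ij}=0$, so

$$\sum_{i\ne j}w_{ij}=\sum_{i\ne j}E_{ij}\Big(\frac1{z_{ij}}+\frac1{z_{jn}}\Big)=-L_{jj}.$$

The matrix is therefore $-z_{in}L_{ij}/z_{jn}$, and (2.8) equals $(-1)^{n-1}\det'L$. From (2.5) and (2.6) we get result (B):

$$\boxed{\,M_n^{\rm lead}=i^n\sum_z\omega(z)\,{\det}'L\,} \tag{2.9}$$

We shall also need $\det'L$ as the determinant of a Bezoutian, following Cachazo's treatment of gravity [17]. Define

$$\Pi(z)=\prod_i(z-z_i),\qquad c_i=\Pi'(z_i),\qquad \Delta=\prod_{i<j}z_{ij},\qquad P(z)=\Pi(z)\sum_i\frac{p_i}{z-z_i}.$$

The vector polynomial $P$ has degree at most $n-2$. The scattering equations say that $P(z)^2=0$ identically, and so $P(z)EP(z)=0$. It follows that

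$$C(x,y)=\frac{P(x)\,E\,P(y)}{x-y}$$

is a polynomial of degree at most $n-3$ in each variable. We use the same letter for such a polynomial and for its matrix of coefficients.

We have $P(z_i)=c_ip_i$, and $P'(z_j)=c_j\sum_{i\ne j}p_i/z_{ji}$ up to a multiple of $p_j$. Hence $C(z_i,z_j)=c_ic_jL_{ij}$ for all $i$ and $j$, including $i=j$.

Now let $I$ be a set of labels, and let $F(x,y)$ have degree less than $|I|$ in each variable. Denote by $\Delta_I$ the product of the $z_{ij}$ with $i<j$ in $I$. Vandermonde's formula and the identity $\prod_{i\in I}c_i=\pm\Delta\,\Delta_I/\Delta_{I^c}$ give

$$\det\Big(\frac{F(z_i,z_j)}{c_ic_j}\Big)_{i,j\in I}=\frac{\Delta_{I^c}^2}{\Delta^2}\,\det F . \tag{2.10}$$

Taking $F=C$ and $I^c=\{1,n\}$, we find

$${\det}'L=\frac{\det C}{\Delta^2}. \tag{2.11}$$

In this form Bose symmetry is manifest.

### 2.3 Noncommutative gauge theory and Born-Infeld theory

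At $\alpha'=0$, (2.1) is the amplitude of noncommutative $U(1)$ gauge theory. Equation (2.9) with $E=\theta$ is its first non-vanishing term in $\theta$.

If instead $\alpha'\to0$ at fixed $g$ and $2\pi\alpha'B$, then $G$ and $\theta/\alpha'$ are fixed, and the whole of $M_n^{\rm lead}$ dominates. It is a standard result [18] that the terms of the disk effective action without derivatives of $F$ sum to the Lagrangian $\sqrt{-\det(g+2\pi\alpha'(B+F))}$. The remaining terms carry extra powers of $\alpha'$ in this limit. So, up to the normalization of the photon field, (2.9) is the Born-Infeld tree amplitude in the constant field $B$. This identification rests on [18] and is not used in our proofs.

At $\theta=0$ the matrix $L$ is antisymmetric on the scattering equations. Then $\det'L$ is the squared Pfaffian of [10].

Result (A) also says when the gauge theory is a good approximation. Let $\theta=\vartheta\hat\theta$ and send $\alpha'$ and $\vartheta$ to zero with $x=\alpha'/\vartheta$ fixed. At generic kinematics, the ratio of the string amplitude to the gauge theory amplitude tends to a polynomial in $x^2$ of degree $\lfloor n/2\rfloor-1$, with no coefficient missing. At low energy the relative error of the zero slope limit is thus governed by $(\alpha'/\vartheta)^2$, however small $\alpha'p^2$ may be.

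## 3 $n$-point amplitudes in four dimensions

We write $p=\lambda\tilde\lambda$ and $\langle\lambda\lambda'\rangle=\lambda^1\lambda'^2-\lambda^2\lambda'^1$. Square brackets are defined in the same way, and $2p\cdot p'=\langle\lambda\lambda'\rangle[\tilde\lambda\tilde\lambda']$. The two chiral parts of $\theta$ are traceless $2\times2$ matrices $\theta_L$ and $\theta_R$, with eigenvalues $\pm\mu$ and $\pm\nu$. With $\kappa=\pi\alpha'$ they are defined by

$$pEp'=\langle\lambda,(\kappa+\theta_L)\lambda'\rangle\,[\tilde\lambda\tilde\lambda']+\langle\lambda\lambda'\rangle\,[\tilde\lambda,\theta_R\tilde\lambda'] . \tag{3.1}$$

Complex conjugation exchanges the two parts, so both are non-zero when $\theta$ is real and non-zero.

**<u>Scattering of photons with arbitrary helicities:</u>**

On each solution of the scattering equations $P(z)=\lambda(z)\tilde\lambda(z)$. The spinor polynomials have degrees $d$ and $\tilde d$, with $d+\tilde d=N$ and $N=n-2$. The weight $\omega$ vanishes unless $d=n_--1$ and $\tilde d=n_+-1$ [19]. Define the symmetric polynomials

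$$r(x,y)=\frac{\langle\lambda(x)\lambda(y)\rangle}{x-y},\qquad \tilde r(x,y)=\frac{[\tilde\lambda(x)\tilde\lambda(y)]}{x-y}.$$

Their determinants $R=\det r$ and $\tilde R=\det\tilde r$ are the resultants of the two spinor maps. The product $R\tilde R$ is the integrand of the Cachazo-Skinner formula for gravity [20], in the form given in [17]. From (3.1),

$$C(x,y)=\langle\lambda(x),(\kappa+\theta_L)\lambda(y)\rangle\,\tilde r(x,y)+[\tilde\lambda(x),\theta_R\tilde\lambda(y)]\,r(x,y). \tag{3.2}$$

Let $S$ be the $N\times2N$ matrix whose columns list the coefficients of $1,z,\dots,z^{N-1}$ in the polynomials

$$z^k\lambda^1,\quad z^k\lambda^2\quad(0\le k<\tilde d),\qquad\quad z^l\tilde\lambda^1,\quad z^l\tilde\lambda^2\quad(0\le l<d).$$

The four groups are taken in this order, with increasing powers inside each group. Let $S'$ be the same matrix with $\lambda$ replaced by $(\kappa+\theta_L)\lambda$ and $\tilde\lambda$ replaced by $-\theta_R\tilde\lambda$. We set

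$$Q=\det\begin{pmatrix}S\\ S'\end{pmatrix},\qquad \Omega=\begin{pmatrix}0&\tilde r\\-\tilde r&0\end{pmatrix}\oplus\begin{pmatrix}0&-r\\ r&0\end{pmatrix}. \tag{3.3}$$

The matrix $S\Omega S^T$ is the coefficient matrix of the polynomial

$$\langle\lambda(x)\lambda(y)\rangle\,\tilde r-[\tilde\lambda(x)\tilde\lambda(y)]\,r=0 .$$

In the same way, (3.2) says that $S\Omega S'^T=C$. Therefore

$$\begin{pmatrix}S\\S'\end{pmatrix}\Omega\begin{pmatrix}S\\S'\end{pmatrix}^{T}=\begin{pmatrix}0&C\\-C^T&*\end{pmatrix}.$$

Taking Pfaffians gives $Q\,{\rm Pf}\,\Omega=(-1)^{N(N-1)/2}\det C$. Moreover,

$${\rm Pf}\,\Omega=(-1)^{\tilde d(\tilde d-1)/2+d(d-1)/2+d}\,R\tilde R .$$

Using (2.11) we arrive at

$$\boxed{\,{\det}'L=(-1)^{d(\tilde d+1)}\,\frac{R\,\tilde R}{\Delta^2}\;Q\,} \tag{3.4}$$

The gravitational resultants factor out in every helicity sector, and all the dependence on $\alpha'$ and $\theta$ is contained in $Q$.

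The selection rule follows. Subtract $\kappa S$ from $S'$, which leaves $Q$ unchanged. The first $2\tilde d$ columns of the lower block are now linear in $\theta_L$. Each term of the determinant takes $N$ entries from the lower block, and at most $2d$ of them come from the other columns. Hence $Q$ has order at least $N-2d=n_+-n_-$ in $\theta_L$.

Without the subtraction, the last $2d$ columns of $S'$ are linear in $\theta_R$. The same count shows that $Q$ has order at least $n_--n_+$ in $\theta_R$. Together with section 2.1 this proves that (1.3) is necessary.

**<u>Scattering of two negative helicity photons with $n-2$ positive ones:</u>**

We normalize the Parke-Taylor amplitude as

$$A_{YM}(1^-,2^-,3^+,\dots,n^+)=\frac{\langle12\rangle^4}{\langle12\rangle\langle23\rangle\cdots\langle n1\rangle}.$$

Suppose first that $\mu\nu\ne0$, and choose spinor bases in which $\theta_L={\rm diag}(\mu,-\mu)$ and $\theta_R={\rm diag}(\nu,-\nu)$. Rescale the external spinors so that $\lambda_i=(z_i,1)$. Then $\langle ij\rangle=z_{ij}$, and momentum conservation reads $\sum_i\tilde\lambda_i=\sum_iz_i\tilde\lambda_i=0$.

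These $z_i$ solve the scattering equations, and (2.6) has a single term with $\omega=\langle12\rangle^4$. The spinor maps are

$$\lambda(z)=(z,1),\qquad \tilde\lambda(z)=\Pi(z)\sum_i\frac{\tilde\lambda_i}{z-z_i},$$

so that $d=1$, $\tilde d=n-3$ and $R=1$.

Recall Hodges' matrix [21], defined with a reference spinor $\xi$ by

$$\Phi_{jk}=\frac{[jk]}{\langle jk\rangle},\qquad \Phi_{kk}=-\sum_{j\ne k}\Phi_{jk}\frac{\langle j\xi\rangle^2}{\langle k\xi\rangle^2},\qquad H_n=\frac{\det(\Phi_{jk})_{4\le j,k\le n}}{(\langle12\rangle\langle23\rangle\langle31\rangle)^2}.$$

Up to normalization, $\langle12\rangle^8H_n$ is the MHV amplitude of $n$ gravitons. For $\xi=(1,0)$, the computation we did for $C$ gives $\tilde r(z_j,z_k)=c_jc_k\Phi_{jk}$. Then (2.10) gives $\tilde R/\Delta^2=H_n$, and by (2.9) and (3.4),

$$M_n^{\rm lead}=(-i)^n\langle12\rangle^4H_n\,Q. \tag{3.5}$$

To evaluate $Q$, replace the blocks $S$ and $S'$ by $S'-(\kappa-\mu)S$ and $S'-(\kappa+\mu)S$. This multiplies the determinant by $(2\mu)^{n-2}$. The first group of columns becomes $2\mu z^{k+1}$ in the upper block and zero in the lower one. The second group becomes zero in the upper block and $-2\mu z^k$ in the lower one.

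Expanding along these columns leaves only the constant row of the upper block and the $z^{n-3}$ row of the lower block. The constant and top coefficients of $\tilde\lambda(z)$ are $(-1)^{n-1}\big(\prod_iz_i\big)X$ and $Y$, where

$$X=\sum_j\frac{\tilde\lambda_j}{z_j},\qquad Y=\sum_jz_j^2\,\tilde\lambda_j .$$

We find

$$\begin{aligned}Q&=(2\mu)^{n-4}\prod_iz_i\;\det\begin{pmatrix}(\mu-\nu-\kappa)X^1&(\mu+\nu-\kappa)X^2\\ -(\mu+\nu+\kappa)Y^1&(\nu-\mu-\kappa)Y^2\end{pmatrix}\\ &=(2\mu)^{n-4}\prod_iz_i\;\Big\{(\kappa^2-\mu^2-\nu^2)[XY]-2\mu\,[X,\theta_RY]\Big\}.\end{aligned} \tag{3.6}$$

To make this covariant, symmetrize the double sums over $j$ and $k$ and use

$$z_k^3-z_j^3=-z_{jk}^3-3z_jz_kz_{jk},\qquad z_j^3+z_k^3=(z_j+z_k)(z_{jk}^2+z_jz_k).$$

The terms proportional to $z_jz_k$ drop out by momentum conservation, leaving

$$[XY]=-\sum_{j<k}\frac{[jk]\,z_{jk}^3}{z_jz_k},\qquad [X,\theta_RY]=\sum_{j<k}\frac{[j\theta_Rk]\,(z_j+z_k)\,z_{jk}^2}{z_jz_k}.$$

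In our frame $\langle j\theta_Lk\rangle=-\mu(z_j+z_k)$. By (1.1), the inverse closed string metric is proportional to

$$\hat g=(2\pi\alpha')^2G^{-1}-\theta G\theta=(2\pi\alpha')^2g^{-1}.$$

Since $G\theta$ acts on bispinors as $2(\theta_L+\theta_R)$, we have

$$p_j\hat gp_k=2(\kappa^2-\mu^2-\nu^2)\langle jk\rangle[jk]-4\langle j\theta_Lk\rangle[j\theta_Rk].$$

The braces in (3.6) therefore equal $-\tfrac12\sum_{j<k}\langle jk\rangle^2(p_j\hat gp_k)/(z_jz_k)$. Substituting in (3.5) gives

$$\boxed{\,M_n^{\rm lead}(1^-,2^-,3^+,\dots,n^+)=-\frac{i^n}{8\mu^2}\,\langle12\rangle^4\,H_n\sum_{j<k}\langle jk\rangle^2\,(p_j\hat gp_k)\prod_{m\ne j,k}\langle m\theta_Lm\rangle\,} \tag{3.7}$$

Both sides are Lorentz covariant and have the same little group weights, so the formula holds in every frame. The left side is a polynomial in $\theta$. The pole at $\mu=0$ is therefore spurious, and the cases with $\mu\nu=0$ follow by continuity. Setting $\hat g=-\theta G\theta$ gives the leading MHV amplitudes of noncommutative gauge theory.

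As a check of the signs, take $n=4$, $z_i=(0,1,2,3)$ and $\tilde\lambda_i=(z_i,1)/c_i$. Direct substitution in (2.5) and in (3.7) gives the same value, $\big(\kappa^2-(\mu+\nu)^2\big)/144$.

**<u>Scattering of four photons to all orders:</u>**

It remains to show that the terms allowed by (1.2) and (1.3) do not cancel. Four dimensions suffice for this. On a higher-dimensional brane we restrict the momenta and polarizations to a Lorentzian four-plane on which $\theta$ is non-zero. The ordered amplitudes are then those of a D3-brane.

Let $s=-2p_1\cdot p_2$, $t=-2p_2\cdot p_3$, $u=-2p_1\cdot p_3$ and $\phi_{ij}=\tfrac12p_i\theta p_j$. The four-point amplitude is [1]

$$M_4=2K\big[f(s,t)\cos\chi_1+f(s,u)\cos\chi_2+f(t,u)\cos\chi_3\big],\qquad f(s,t)=\frac{\Gamma(1-\alpha's)\Gamma(1-\alpha't)}{st\,\Gamma(1+\alpha'u)} . \tag{3.8}$$

The phases are $\chi_1=\phi_{12}+\phi_{13}+\phi_{23}$, $\chi_2=\chi_1-2\phi_{12}$ and $\chi_3=\chi_1-2\phi_{23}$. The factor $K=st\,A_{YM}(1,2,3,4)$ is non-zero exactly for two helicities of each sign.

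Consider first even $b\ge2$. If $M_4^{(a,b)}$ vanished identically for our $\theta$, then by covariance it would vanish at fixed momenta on the whole complex Lorentz orbit of $\theta$.

The $\phi_{ij}$ are the components of $\theta$ on the span of $p_1,p_2,p_3$, which is non-degenerate when $stu\ne0$. Relative to the normal of this span they form the magnetic vector $v_L+v_R$, where $v_L,v_R\in\mathbb C^3$ are the two chiral parts of $\theta$. These vectors are non-zero, and the complex Lorentz group rotates them independently. Their tangent planes $v_L^\perp$ and $v_R^\perp$ span $\mathbb C^3$ whenever the two vectors are not parallel.

Hence the $\phi_{ij}$, and with them the three $\chi_i$, fill an open subset of $\mathbb C^3$. The powers $\chi_i^b$ are then linearly independent, so $M_4^{(a,b)}\ne0$ as soon as $f$ has a term of order $\alpha'^a$. This is the case for every $a\ne1$, because

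$$f(s,t)=\frac1{st}-\sum_{a\ge2}\zeta(a)\,\alpha'^{\,a}s^{a-2}+O(t).$$

For $b=0$ we use $\Gamma(1+x)\Gamma(1-x)=\pi x/\sin\pi x$, and the identity $\sum\sin2x_i=-4\prod\sin x_i$ for three angles of zero sum. They give the known form [8]

$$\begin{aligned}M_4\big|_{\theta=0}&=-\kappa^2K\prod_{x=s,t,u}\Gamma(1-\alpha'x)\,\frac{\sin(\kappa x/2)}{\kappa x/2}\\&=-\kappa^2K\exp\sum_{k\ge2}e_k\,\alpha'^{\,k}(s^k+t^k+u^k).\end{aligned} \tag{3.9}$$

Here $e_k=\zeta(k)/k$ for odd $k$, and $e_k=(1-2^{1-k})\zeta(k)/k$ for even $k$. At $(s,t,u)\propto(2,-1,-1)$ with $s>0$, every term in the exponent is positive. Thus $M_4^{(a,0)}\ne0$ for $a=2$ and for all $a\ge4$. This proves (1.2) and (1.3) for $n=4$.

**<u>Scattering of $n$ photons to all orders:</u>**

Let $\ell=p_1+\dots+p_m$. Only the orderings in which $1,\dots,m$ are consecutive have a pole at $\ell^2=0$. For these, the phase in (2.1) is the product of the phases of the two smaller orderings. By property (i), the residue of $M_n$ is therefore a non-zero constant times

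$$\sum_{h=\pm}M_{m+1}\big(1,\dots,m,(-\ell)^{-h}\big)\,M_{n-m+1}\big(\ell^h,m+1,\dots,n\big). \tag{3.10}$$

We use this for $m=2$ and $m=3$.

*Adding one photon.* Take $m=2$ and the branch $\langle12\rangle=0$, with photon 1 of positive helicity. Only three-point amplitudes with two positive helicities survive on this branch. So exactly one term of (3.10) contributes, the one in which $h$ is the helicity of photon 2. Its first factor is $-2i\sin\phi_{12}$ times a non-zero Yang-Mills amplitude.

Keep $\ell$ and $p_3,\dots,p_n$ fixed and generic. We may still vary $\tilde\lambda_1$ in $p_1=\lambda_\ell\tilde\lambda_1$, with $p_2=\ell-p_1$. Since $\theta_L\ne0$, the phase

$$\phi_{12}=\tfrac12\langle\ell\theta_L\ell\rangle[1\ell]$$

then takes arbitrary values. Up to a non-zero factor, the residue of $M_n^{(a,b)}$ is

$$\sum_{k\ge0}\frac{(-1)^k\phi_{12}^{2k+1}}{(2k+1)!}\,M_{n-1}^{(a,\,b-2k-1)},$$

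and the coefficients $M_{n-1}$ do not depend on $\phi_{12}$. The term $k=0$ cannot cancel against the others, so

$$M_{n-1}^{(a,\,b-1)}\ne0\quad\Longrightarrow\quad M_n^{(a,b)}\ne0 . \tag{3.11}$$

This step adds one photon of positive helicity. The branch $[12]=0$ adds one of negative helicity in the same way.

*Adding two photons at $b=0$.* Take $m=3$, with photons 1 and 2 of opposite helicities. Again exactly one term of (3.10) contributes, with $h$ the helicity of photon 3. By (3.9), the residue of $M_n^{(a,0)}$ is proportional to

$$K\sum_{a'\ge2}f_{a'}(s,t)\,M_{n-2}^{(a-a',\,0)},$$

where $f_{a'}$ is a homogeneous polynomial of degree $a'-2$ and $f_2\ne0$. The invariants $s$ and $t$ can be varied freely at fixed $\ell$, so terms of different degree cannot cancel. Hence

$$M_{n-2}^{(a-2,\,0)}\ne0\quad\Longrightarrow\quad M_n^{(a,0)}\ne0 . \tag{3.12}$$

This step adds one photon of each helicity.

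*The induction.* Let $n\ge5$ and let $(n,a,b)$ satisfy (1.2).

- If $b\ge1$, then $(n-1,a,b-1)$ satisfies (1.2), and we apply (3.11).
- If $b=0$, then $n\ge6$ is even and $a\ge4$. So $(n-2,a-2,0)$ satisfies (1.2), and we apply (3.12).

The descent ends at $n=4$. This completes the proof of (A).

For (1.3) we may assume $n_+\ge n_-$, so that $n_+\ge3$ when $n\ge5$. If $b\ge1$, we remove a positive helicity photon and lower $b$ by one. This preserves (1.3) when $n_+>n_-$. It also does so when $n_+=n_-$, because $b$ is then even and at least 2. If $b=0$, then $n_+=n_-\ge3$, and we remove one photon of each helicity. Both moves preserve $a+b=n-2$ and $n_\pm\ge2$. The same induction therefore completes the proof of (C).

## 4 Conclusions

We have determined, for every number of photons and every real $\theta\ne0$, which orders in $\alpha'$ and $\theta$ occur in the disk amplitude on a single D-brane. The sine/cosine rule of [1] is one of the four conditions (1.2), and together these conditions are sufficient. In particular, the noncommutative gauge theory is corrected at order $\alpha'^2$ for every $n\ge4$. For odd $n$ the amplitude vanishes exactly linearly in $\theta$, starting at order $\alpha'^{\,n-3}\theta$.

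The terms of lowest total degree sum to a determinant built from $(g+2\pi\alpha'B)^{-1}$. In four dimensions this determinant contains the resultants of Einstein gravity as factors. Violating helicity conservation by $q$ units costs exactly $q$ powers of $\theta$ in the leading term. The leading MHV amplitudes are proportional to the graviton amplitudes, and their coefficient depends on the background only through $\theta_L$ and the closed string metric.

All these statements concern tree level and generic kinematics. Result (A) holds to all orders, while (B) and (C) concern the leading total degree. We have not determined the helicity selection rules at higher total degree.
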